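\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Convex valuations invariant under\\ non-compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

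\begin{abstract}
We prove that in all but finitely many irreducible representations of a non-compact simple Lie group, the invariant, translation invariant, continuous valuations form infinite-dimensional spaces for a positive proportion of all degrees of homogeneity. We also give a general vanishing criterion, and determine exactly when even invariant valuations of degree one exist for groups of real rank one.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that a non-compact simple Lie group acting irreducibly usually preserves a great many translation invariant continuous valuations of intermediate degree, and to explain why the Lorentz group, acting on Minkowski space, preserves none.

Let $V$ be a real vector space of dimension $n$. A complex-valued function $\phi$ on the compact convex subsets of $V$ is a valuation if
\[
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
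\]
whenever $K\cup L$ is convex. We write $\Val(V)$ for the Banach space of translation invariant valuations that are continuous in the Hausdorff metric, $\Val_k(V)$ for the $k$-homogeneous ones, and $\Val_k^{ev}(V)$ for those that are also even. By McMullen \cite{mcmullen}, $\Val(V)=\bigoplus_{k=0}^n\Val_k(V)$. The summands of degree $0$ and $n$ are spanned by the Euler characteristic and the volume, and the summand of degree $n-1$ consists of integrals of continuous functions against the surface area measure (see \cite{schneider}). We call the remaining degrees $1\le k\le n-2$ intermediate.

\medskip

Since Hadwiger's characterization of the intrinsic volumes \cite{hadwiger}, a basic problem of the theory has been to find the valuations invariant under a given group $G\subset GL(V)$. A compact group has invariants in every degree, and Alesker \cite{alesker00} proved that they form a finite-dimensional space exactly when the group is transitive on the sphere. Non-compact groups behave differently. Alesker and Faifman \cite{AF} classified the valuations invariant under the Lorentz group $SO^+(n-1,1)$ and found that there are no continuous ones of intermediate degree: the analogues of the intrinsic volumes exist only as generalized valuations. Bernig and Faifman \cite{BF} obtained the same conclusion for $SO^+(p,q)$ by reduction to the Lorentz case. There are likewise no invariants of intermediate degree for the real symplectic group \cite{faifman} or the complex special linear group \cite{ABDK}. For smooth valuations non-compactness is a general obstruction. For instance, Bernig, Faifman and Kotrbat\'y \cite{BFK} showed that a Lie group of dimension at least two has a smooth bi-invariant valuation beyond the Euler characteristic and the Haar measure only if it has a bi-invariant Riemannian metric.

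When a non-compact normal subgroup of $G$ acts reducibly, one can sometimes build invariants from the volumes of projections to its invariant quotients. This is not available for a simple group acting irreducibly. To our knowledge, no non-zero continuous valuation of intermediate degree invariant under such a group was known, unless the group is compact. The results above might suggest that there are none. It turns out that they exist for almost every representation.

\medskip

We now state the results. Throughout, $G$ is a connected non-compact Lie group whose Lie algebra $\g$ is simple over $\R$, and $V$ is a non-trivial irreducible real representation of $G$ of dimension $n$.

\begin{thm}\label{thm:main}
There are constants $c>0$ and $k_0$, depending only on $\g$, such that for all but finitely many $V$ the spaces
\[
\Val_k^{ev}(V)^G\qquad\text{and}\qquad \Val_{n-k}^{ev}(V)^G
\]
are infinite-dimensional for $k=1$ and for all $k_0\le k\le cn$. If moreover $V$ is self-dual, this holds for all $1\le k\le cn$.
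\end{thm}

The gap between $1$ and $k_0$ cannot be removed in general.

\begin{thm}\label{thm:gap}
If $2\le k\le (d-5)/2$, then $\Val_k(\Sym^m\R^d)^{SL(d,\R)}=0$ for every $m\ge1$.
\end{thm}

Our second main result concerns the obstruction to existence. Fix a Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$, a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a closed Weyl chamber $\mathfrak a^+$. Let $2\rho$ be the sum of the positive restricted roots, counted with multiplicity, and let $\lambda$ and $\mu$ be the highest restricted weights of $V$ and $V^*$. For $Y\in\mathfrak a^+$, let $T(Y)$ be the sum, with multiplicity, and $b(Y)$ the maximum of the numbers $\alpha(Y)$, where $\alpha$ runs over the restricted roots with $\langle\alpha,\mu\rangle>0$. Thus $T=2\rho$ if $\lambda$ is regular, which is always the case in real rank one.

\begin{thm}\label{thm:vanish}
Let $k\ge1$. If some non-zero $Y\in\mathfrak a^+$ satisfies
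\[
k\cdot\max\{\lambda(Y),\,2b(Y)-\mu(Y)\}\le T(Y),
\]
then $\Val_k(V)^G=0$. For $k=1$ it is enough that $\lambda(Y)\le T(Y)$.
\end{thm}

In degree one the construction and the obstruction match exactly in the following cases.

\begin{thm}\label{thm:one}
(a) Let $G$ have real rank one. Fix a non-zero $Y\in\mathfrak a^+$, and let $V_{\le2\rho}$ be the sum of the eigenspaces of $Y$ in $V$ with eigenvalue at most $2\rho(Y)$. For $x\in V$, there is $\phi\in\Val_1(V)^G$ with $\phi([0,x])\ne0$ if and only if $x\notin G\cdot V_{\le 2\rho}$. In particular, $\Val_1^{ev}(V)^G\neq0$ if and only if $G\cdot V_{\le2\rho}\ne V$.

(b) Let $G$ have arbitrary rank. Assume that $\lambda$ is regular and that a maximal compact subgroup fixes a non-zero vector, as happens when $G$ preserves a proper convex cone. Then $\Val_1(V)^G\ne0$ if and only if $\lambda(Y)>2\rho(Y)$ for all non-zero $Y\in\mathfrak a^+$.
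\end{thm}

For the Lorentz group these theorems give the following, in which $m=1$ is the case treated in \cite{AF}.

\begin{cor}\label{cor:lorentz}
Let $G=SO^+(d-1,1)$, $d\ge3$, act on the space $V_m$ of traceless symmetric tensors of rank $m\ge1$ on Minkowski space, and let $n=\dim V_m$.
\begin{enumerate}
\item $\Val_k(V_m)^G=0$ if $1\le km\le d-2$.
\item $\Val_1(V_m)^G$ is infinite-dimensional if $m\ge d-1$.
\item For all large $m$, $\Val_k(V_m)^G$ is infinite-dimensional whenever $1\le\min(k,n-k)\le cn$, where $c>0$ depends only on $d$.
\end{enumerate}
\end{cor}

The degrees $cn<k<(1-c)n$ are not covered by Theorem \ref{thm:main}, and we do not know whether they carry invariants for large $V$.

\medskip

The plan of the proofs is as follows. The invariant valuations are Poincar\'e integrals $\int_G\psi(gK)\,dg$. Since both $gK$ and the Haar measure grow exponentially, such an integral converges only for very special $\psi$. In Section \ref{sec:construct} we construct suitable $\psi$ from solutions of the equation $\iota_y\alpha=0$ that lie in components of $\Lambda^{k-1}V$ whose highest weight is small compared with that of $V$. In Section \ref{sec:small} we show by counting dimensions that such solutions exist, which proves Theorem \ref{thm:main}. In Section \ref{sec:vanish} we prove the vanishing theorems. The main device is to pack many translates of a test body under the group into a single bounded convex body, which plays the role of the double cone in \cite{AF}. Theorem \ref{thm:one} and Corollary \ref{cor:lorentz} are deduced in Section \ref{sec:appl}, together with a short proof of the vanishing theorems of \cite{AF,BF}.

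\section{Constructing invariant valuations by averaging}\label{sec:construct}

We first fix some notation; see \cite{knapp} for the structure theory. Put $D=\dim\g$. We replace $G$ by its image in $SL(V)$, which is closed and has finite center. Choose a Euclidean structure on $V$ for which $\mathfrak k$ acts by skew and $\mathfrak p$ by symmetric operators, and use it in this section to identify $V^*$ with $V$. Then $G$ is stable under transposition, $H=G\cap SO(V)$ is a maximal compact subgroup, and $G=H\exp(\mathfrak a^+)H$. In these coordinates the Haar measure has density at most $Ce^{2\rho(Y)}$.

Fix an orthonormal basis of weight vectors of $\mathfrak a$. If $g=ue^Yu'$ with $u,u'\in H$, the image of this basis under $u$ consists of principal axes of the ellipsoid $gB$, where $B$ is the unit ball. We call these vectors $e_1,\dots,e_n$ the \emph{axes} of $g$, and order them so that the semi-axes satisfy $s_1\ge\dots\ge s_n$. For $I\subset\{1,\dots,n\}$ we write $s_I=\prod_{i\in I}s_i$. Let $r=\dim H+1$, and let $\Sigma\subset V$ be the union of the $H$-translates of the coordinate subspaces of codimension $r$. It is a closed set of measure zero, and any $n-r$ axes of any $g\in G$ span a subspace of $\Sigma$. Whenever $\Sigma$ is used we assume $n\ge r$.

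We write $\eps_y$ for exterior multiplication by $y\in V$ and $\iota_y=\eps_y^T$ for contraction. For a $k$-dimensional subspace $E$, a unit vector of $\Lambda^kE$ is denoted by $e_E$. The Klain function of $\phi\in\Val_k(V)$ is defined by $\phi(K)=\Kl_\phi(E)\vol_k(K)$ for $K\subset E$. It depends only on the even part of $\phi$, and determines it \cite{klain}.

\subsection{Minors of the Hessian}

For a smooth convex function $h$ on $V$, let $M_k(h)$ be the measure with values in $\End(\Lambda^kV)$ and density $\Lambda^k(D^2h)$. By \cite[Theorem 1.3]{knoerrMA} (see also \cite{alesker19}), $M_k$ extends to all convex functions $h:V\to\R$. The extension is local, weakly continuous under locally uniform convergence, unchanged by adding affine functions, and a valuation with respect to pointwise maximum and minimum.

\begin{lem}\label{lem:mass}
If $h$ is convex and $|\partial_ih|\le s_i$ in some orthonormal basis, then the total variation of the entry $M_k(h)_{IJ}$ on $[-R,R]^n$ is at most $2^nR^{n-k}(s_Is_J)^{1/2}$.
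\end{lem}

\begin{proof}
By mollification we may take $h$ smooth. On a plane parallel to the coordinates in $I$, the integral of the principal minor $M_k(h)_{II}$ is the volume of the image of the map $(\partial_ih)_{i\in I}$, which is at most $2^ks_I$. This settles $I=J$. As $\Lambda^k(D^2h)$ is positive semi-definite, the general case follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $h_K$ be the support function of $K$. It follows that $K\mapsto\int\langle\sigma,dM_k(h_K)\rangle$ belongs to $\Val_k(V)$ for every Schwartz function $\sigma:V\to\End(\Lambda^kV)_\C$, where $\langle\cdot,\cdot\rangle$ is the trace pairing. If $K$ lies in a $k$-dimensional subspace $E$, then $M_k(h_K)$ is $\vol_k(K)e_Ee_E^T$ times the Lebesgue measure of $E^\perp$.

We write $A_1\wedge\dots\wedge A_k$ for the polarization of $A\mapsto\Lambda^kA$. It is positive semi-definite if all the $A_i$ are, and it equals $\frac1k\sum_{i,j}(A_1)_{ij}\,\eps_i(A_2\wedge\dots\wedge A_k)\iota_j$. For $P=D^2h_2\wedge\dots\wedge D^2h_k$, the symmetry of third derivatives gives $\sum_i\eps_i\partial_iP=0=\sum_j\partial_jP\,\iota_j$. Hence
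\begin{equation}\label{eq:parts}
\int\langle\sigma,D^2h_1\wedge P\rangle\,d\xi=\frac1k\int h_1\langle\sigma',P\rangle\,d\xi,
\qquad \sigma'=\sum_{i,j}\iota_i(\partial_i\partial_j\sigma)\eps_j,
\end{equation}
for smooth $h_i$ whose derivatives of positive order are bounded. This is the real form of an integration by parts familiar from pluripotential theory.

\subsection{Valuations that decay along the group}

Let $1\le k\le n-1$, and let $F\subset\End(\Lambda^{k-1}V)=\Lambda^{k-1}V\otimes\Lambda^{k-1}V$ be a subspace stable under the action $t\mapsto gtg^T$ of $G$. Write $\|g\|_F$ for the operator norm on $F$, and put
\[
\theta(g)=s_{n-r+1}(g)\,\|g\|_F^{1/2}.
\]
Since $(gg^T)^{1/2}\in G$ preserves $F$, the entries of any $t\in F_\C$ with respect to the axes of $g$ satisfy
\begin{equation}\label{eq:entries}
t_{IJ}\ne0\quad\Longrightarrow\quad\|g^{-1}\|_F^{-1}\le s_Is_J\le\|g\|_F .
\end{equation}

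\begin{defn}
A \emph{symbol} on an open set $O\subset V\setminus\{0\}$ is a smooth map $t:O\to F$ such that $t(y)$ is symmetric and $\iota_y\,t(y)=0$ for all $y$. We set $\tilde t(y)=|y|^{-4}\eps_y\,t(y)\,\iota_y$.
\end{defn}

Note that $\iota_y\tilde t(y)\eps_y=t(y)$. Moreover, if $M\in\End(\Lambda^kV)$ is symmetric with $\eps_yM=0$, then
\begin{equation}\label{eq:eta}
\langle\tilde t(y),M\rangle=\langle\eps_\eta\,t(y)\,\iota_\eta,M\rangle\qquad\text{whenever }\langle\eta,y\rangle=1 .
\end{equation}
Indeed, write $\eta=|y|^{-2}y+\eta'$ with $\eta'\perp y$. The image of $\eps_{\eta'}t(y)$ lies in $\Lambda^k(y^\perp)$, which is orthogonal to the image of $M$.

Given a symbol and $a\in C_c^\infty(O)$, define $\psi_a\in\Val_k(V)$ and $\psi_a^*\in\Val_{n-k}(V)$ by
\begin{align*}
\psi_a(K)&=\int\langle\sigma,dM_k(h_K)\rangle,\qquad\sigma(\xi)=(2\pi)^{k-n}\int a(y)\tilde t(y)e^{i\langle y,\xi\rangle}dy,\\
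\psi^*_a(K)&=\int a(\xi)\,\langle\tilde t(\xi),*^{-1}dM_{n-k}(h_K)\,*\rangle,
\end{align*}
where $*:\Lambda^kV\to\Lambda^{n-k}V$ is the Hodge star. (The Fourier transform is used to study such functionals in \cite{knoerrMA}.) By Fourier inversion,
\begin{equation}\label{eq:klain}
\Kl_{\psi_a}(E)=\Kl_{\psi_a^*}(E^\perp)=\int_Ea(y)\langle\tilde t(y)e_E,e_E\rangle\,dy .
\end{equation}
For $y\in E$ with $gy\in O$ we put $w_E(g,y)=\langle\tilde t(gy)ge_E,ge_E\rangle$.

\begin{prop}\label{prop:decay}
The following estimates hold for all $g\in G$ and $K\subset B$, with $C$ independent of $g$ and $K$.

(a) If the span of the first $m$ axes of $g$ is disjoint from $\supp a$, then $|\psi_a(gK)|\le Cs_{m+1}\|g\|_F^{1/2}$.

(b) If $\supp a$ is disjoint from $\Sigma$, then
\[
|\psi_a(gK)|\le C\theta(g),\qquad|\psi_a^*(gK)|\le C\theta(g^{-1}),\qquad\int_E|a(gy)w_E(g,y)|\,dy\le C\theta(g).
\]
\end{prop}

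\begin{proof}
We compute in the basis of axes of $g$. The function $h=h_{gK}$ satisfies $|\partial_ih|\le s_i$.

(a) Let $U$ be the span of the first $m$ axes, and let $h_0$ be the support function of the orthogonal projection of $gK$ to $U$. Then $|\partial_ih_0|\le s_i$ and $|h-h_0|\le s_{m+1}|\xi|$. The measure $M_k(h_0)$ is invariant under translations by $U^\perp$. The integral of $\sigma$ over each translate of $U^\perp$ is zero, because $a$ vanishes on $U$. Therefore $\int\langle\sigma,dM_k(h_0)\rangle=0$.

It remains to estimate $\int\langle\sigma,dM_k(h)-dM_k(h_0)\rangle$. We may mollify $h$ and $h_0$; this keeps the bounds on the derivatives, and $|h-h_0|\le s_{m+1}(1+|\xi|)$. By \eqref{eq:parts} the integral equals
\[
\frac1k\int(h-h_0)\langle\sigma',P\rangle\,d\xi,\qquad P=\sum_{i=0}^{k-1}(D^2h)^{\wedge i}\wedge(D^2h_0)^{\wedge(k-1-i)}.
\]
Here $\sigma'(\xi)=-(2\pi)^{k-n}\int a(y)t(y)e^{i\langle y,\xi\rangle}dy$ is a Schwartz function with values in $F_\C$. Since $0\le P\le\Lambda^{k-1}D^2(h+h_0)$, Lemma \ref{lem:mass} and the Cauchy--Schwarz inequality bound the integral of $|P_{IJ}|$ over $[-R,R]^n$ by $CR^{n-k+1}(s_Is_J)^{1/2}$. Now apply \eqref{eq:entries}.

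(b) The first estimate is (a) with $m=n-r$. For the others, observe that the projection of a point $y\in\supp a$ to the span of any $r$ axes has length at least $\operatorname{dist}(\supp a,\Sigma)>0$. So in \eqref{eq:eta} we may take for $\eta$ a multiple of this projection, with $|\eta|\le C$.

By homogeneity of $h$ we have $\iota_\xi M_{n-k}(h)=0$ away from the origin, that is, $\eps_\xi M=0$ for $M=*^{-1}M_{n-k}(h)\,*$. As $\det g=1$, Lemma \ref{lem:mass} bounds the mass of $M_{IJ}$ on $\supp a$ by $C(s_Is_J)^{-1/2}$. Apply \eqref{eq:eta} with $\eta$ in the span of the first $r$ axes. By \eqref{eq:entries}, the non-zero entries of $\eps_\eta t\iota_\eta$ have $s_Is_J\ge s_r^2\|g^{-1}\|_F^{-1}=\theta(g^{-1})^{-2}$. This gives the second estimate.

Finally let $v=ge_E$, so that $|v_I|\le s_I$. Apply \eqref{eq:eta} at the point $gy$, with $M=vv^T$ and $\eta$ in the span of the last $r$ axes. This gives $w_E(g,y)=\langle t(gy)\iota_\eta v,\iota_\eta v\rangle$, where $|(\iota_\eta v)_I|\le C\min(|v|,s_{n-r+1}s_I)$. By \eqref{eq:entries}, $t_{IJ}\neq0$ implies $\min(s_I,s_J)\le\|g\|_F^{1/2}$, so $|w_E(g,y)|\le C|v|\theta(g)$. The set of $y\in E$ with $gy\in\supp a$ has volume at most $C/|v|$, and the third estimate follows.
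\end{proof}

\subsection{The Poincar\'e integrals}

\begin{prop}\label{prop:criterion}
Assume that $k+D<n$ and that
\begin{enumerate}
\item $\int_G\theta(g)\,dg<\infty$;
\item there is a symbol $t$ on an open set $O$ disjoint from $\Sigma$, with $\langle t(y)v,v\rangle\ne0$ for some $y\in O$ and some decomposable $v\in\Lambda^{k-1}(y^\perp)$;
\item almost every $y\in V$ is an eigenvector of no element of $G\setminus\{\pm I\}$.
\end{enumerate}
Then $\Val_k^{ev}(V)^G$ and $\Val_{n-k}^{ev}(V)^G$ are infinite-dimensional.
\end{prop}

\begin{proof}
1. For $a\in C_c^\infty(O)$ put
\[
\phi_a(K)=\int_G\psi_a(gK)\,dg,\qquad\phi_a^*(K)=\int_G\psi_a^*(g^{-T}K)\,dg .
\]
By Proposition \ref{prop:decay} and the equality $\theta(g^T)=\theta(g)$, both integrals converge uniformly for $K\subset B$. They therefore define continuous valuations, which are $G$-invariant. By \eqref{eq:klain},
\[
\Kl_{\phi_a}(E)=\Kl_{\phi_a^*}(E^\perp)=\int_G\int_Ea(gy)w_E(g,y)\,dy\,dg=\int_Oa\,d\nu_E,
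\]
where $\nu_E$ is the image of the signed measure $w_E\,dy\,dg$ under $(g,y)\mapsto gy$. It is a Radon measure on $O$ by the last estimate of Proposition \ref{prop:decay}. It suffices to show that the measures $\nu_E$ span an infinite-dimensional space.

2. We claim that $\nu_E\ne0$ for a set of $E$ of positive measure. By the second assumption, $w_E$ is not identically zero for $E$ in a non-empty open set, so we only have to exclude cancellation. For fixed $y$, the image of $Gy\setminus\R y$ in $\mathbb P(V/\R y)$ has dimension at most $D$. Since $k+D<n$, almost every $E\ni y$ satisfies $Gy\cap E\subset\R y$. Together with the third assumption, this shows that for almost every $E$ and almost every $y\in E$, the relation $gy\in E$ forces $g=\pm I$. For such $E$, outside a null set the map $(g,y)\mapsto gy$ identifies $(g,y)$ at most with $(-g,-y)$, where $w_E$ takes the same value. The claim follows.

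3. The measure $\nu_E$ is concentrated on $G\cdot E$, a Lebesgue null set. If the $\nu_E$ spanned a finite-dimensional space, they would all be concentrated on one null set $A$. But for each $g$, the set $g^{-1}A\cap E$ is null in $E$ for almost all $E$. By Fubini's theorem $|\nu_E|(A)=0$ for almost all $E$, contradicting step 2.
\end{proof}

In degree one we shall need a more precise statement.

\begin{prop}\label{prop:degree1}
Let $O\subset V\setminus\{0\}$ be open, and let $\beta\ge0$ be an integrable function on $G$. Assume that for every $g$ the axes with $s_i>\beta(g)$ span a subspace disjoint from $O$. Then for every $x\in O$ there is $\phi\in\Val_1^{ev}(V)^G$ with $\phi([0,x])>0$. If $O\neq\emptyset$ and $n>D+1$, the space $\Val_1^{ev}(V)^G$ is infinite-dimensional.
\end{prop}

\begin{proof}
Take $k=1$, $F=\R$ and $t=1$. By Proposition \ref{prop:decay}(a), $|\psi_a(gK)|\le C\beta(g)$, so $\phi_a$ is defined. Now $w_E>0$, so the $\nu_E$ are positive Radon measures, and $\phi_a([0,x])>0$ if $a\ge0$ and $a(x)>0$. Step 3 above gives the last assertion.
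\end{proof}

\section{Finding the small components of exterior powers}\label{sec:small}

\subsection{Some facts on weights}

Let $G_c$ be the simply connected compact group with Lie algebra $\g_c=\mathfrak k\oplus i\mathfrak p$. The Killing form gives norms on $\g_c$, on $\mathfrak p$ and on the weights, and a bi-invariant distance $d$ on $G_c$. For a representation $M$ of $G_c$, let $M(R)$ be the sum of its irreducible components whose highest weight has norm at most $R$. Equivariant maps respect these subspaces, and $M(R)\otimes M'(R')\subset(M\otimes M')(R+R')$. The eigenvalues of $Y\in\mathfrak p$ on $M(R)$ have absolute value at most $R|Y|$. If $M$ is the complexification of a real representation of $\g$, then $M(R)$ is defined over $\R$, and we use the same notation for its real points.

The representation $V_\C$ is irreducible or a sum of two conjugate irreducible representations. Let $N$ be the common norm of their highest weights. Only finitely many $V$ have $N$ or $n$ below a given bound. In this section $c,C>0$ denote constants independent of $V$.

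\begin{lem}\label{lem:weights}
There is $q\in[N^2/D,N^2]$ such that $|\tr_V X^2|=nq|X|^2$ for all $X\in\g_c$ and all $X\in\mathfrak p$. A non-zero $Y\in\mathfrak p$ has rank at least $n/D$ on $V$. If $n\ge r$, it has at least $r$ eigenvalues, counted with multiplicity, that do not exceed $-(N/D-C)|Y|$.
\end{lem}

\begin{proof}
The trace form is invariant, and $\mathfrak k\perp\mathfrak p$ for it. As $\g$ is simple, it is a real multiple $nq$ of the Killing form. Taking the trace of the Casimir operator, whose eigenvalues on $V_\C$ are at least $N^2$, gives $qD\ge N^2$. The eigenvalues of $Y$ are bounded by $N|Y|$, which gives $q\le N^2$ and the bound on the rank.

Let $x_+$ and $-x_-$ be the extreme eigenvalues of $Y$. Averaging $(x_+-x)(x+x_-)\ge0$ over all eigenvalues $x$ gives $q|Y|^2\le x_+x_-$, so $x_-\ge N|Y|/D$. Let $v$ be an eigenvector for $-x_-$. By irreducibility, the subspaces spanned by the vectors $X_1\cdots X_iv$ with $i\le l$ and $X_1,\dots,X_i\in\g$ increase strictly with $l$ until they fill $V$. For $l=r-1$ we get a subspace of dimension at least $r$ that lies in the sum of the eigenspaces with eigenvalue at most $-x_-+C|Y|$.
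\end{proof}

The next lemma is a simple form of the known fact that large representations are generically free; compare \cite{AP}.

\begin{lem}\label{lem:free}
If $n>2D^3$, almost every $y\in V$ is an eigenvector of no element of $G\setminus\{\pm I\}$.
\end{lem}

\begin{proof}
A central element with a real eigenvector is $\pm I$, by irreducibility. Let $g$ be non-central, with a real eigenspace of codimension $l$. For some $X\in\g$ the element $gXg^{-1}-X$ is non-zero, and it has rank at most $2l$. Since $\g$ is simple, it is spanned by $D$ conjugates of this element. Lemma \ref{lem:weights} gives $2lD\ge n/D$, so $l>D$. The eigenvectors of non-central elements thus form a semi-algebraic set of dimension less than $n$.
\end{proof}

\subsection{The character of an exterior power}

Let $Z$ be the group of central elements of $G_c$ that act on $V_\C$ by scalars, and let $\omega$ be the character by which they act. If $u\in G_c$ has eigenvalues $z_1,\dots,z_n$ on $V_\C$, the normalized character of $\Lambda^jV_\C$ is
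\[
p_j(u)=\binom nj^{-1}\tr\Lambda^ju=\mathbb E\prod_{a\in J}z_a,
\]
where $J$ is a uniformly random $j$-element subset of $\{1,\dots,n\}$.

\begin{lem}\label{lem:gap}
Put $m(u)=\min\{1,N\,d(u,Z)\}$. If $N$ is large and $j\le cn$, then $|p_j(u)|\le e^{-cj\,m(u)^2}$.
\end{lem}

\begin{proof}
1. Clearly $|z_a-z_b|\le2m(u)$ for all $a,b$. We show that
\[
\osc(u):=\Big(n^{-2}\sum_{a,b}|z_a-z_b|^2\Big)^{1/2}\ge c\,m(u).
\]
The left side is $\sqrt{2/n}$ times the Hilbert--Schmidt distance from $u$ to the scalars. It is therefore $2N$-Lipschitz, and $\osc(uvu^{-1}v^{-1})\le2\osc(u)$. For $|X|\le1/N$, Lemma \ref{lem:weights} gives $\osc(e^X)\ge cN|X|$.

Let $z$ be a point of the center of $G_c$ nearest to $u$, and put $d_0=d(u,z)$. Then $\|\operatorname{Ad}u-1\|\ge cd_0$, so some commutator $uvu^{-1}v^{-1}$ is at distance at least $cd_0$ from the identity. By connectedness, another one is at distance exactly $\min(cd_0,1/N)$. Hence $\osc(u)\ge c\min(1,Nd_0)$. This is the claim if $z\in Z$. Otherwise $z$ has two distinct eigenvalues, which are roots of unity of bounded order, each of multiplicity $n/2$. Then also $\osc(u)\ge c-2Nd_0$, and the two bounds together show that $\osc(u)$ is bounded away from zero.

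2. To produce $J$, draw $j$ disjoint pairs $(a_i,b_i)$ successively at random, and select one element of each pair by a fair coin. Then
\[
|p_j(u)|\le\mathbb E\prod_{i=1}^j\frac{|z_{a_i}+z_{b_i}|}2\le\mathbb E\prod_{i=1}^j\Big(1-\frac{|z_{a_i}-z_{b_i}|^2}8\Big).
\]
Given the earlier pairs, the expectation of $|z_{a_i}-z_{b_i}|^2$ is at least $\osc(u)^2-16\,m(u)^2j/n$. This is at least $c\,m(u)^2$ if $j/n$ is small enough, and the lemma follows.
\end{proof}

We also use the central limit theorem for sampling without replacement \cite{ER,hajek}. It says the following. Consider populations of $n$ real numbers with mean $0$, variance $v^2$ and absolute values at most $Cv$. If $j\to\infty$ with $j\le n/2$, then the sum of a random sample of size $j$, divided by $v\sqrt{j(1-j/n)}$, converges in law to a standard Gaussian. By Lemma \ref{lem:weights}, it follows that for fixed $X\in\g_c$,
\begin{equation}\label{eq:clt}
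p_j(e^{X/\tau})\to e^{-|X|^2/2},\qquad\tau=\sqrt{jq(1-j/n)},
\end{equation}
along any sequence of pairs $(V,j)$ with $j\to\infty$ and $j\le n/2$. Central limit theorems were applied to multiplicities in tensor powers of a fixed representation in \cite{biane,TZ}. Here the representation varies.

\subsection{Counting dimensions}

\begin{prop}\label{prop:count}
For every $\epsilon\in(0,1)$ there are $c_\epsilon>0$ and $j_0$ such that for all but finitely many $V$:

(a) $\dim(\Lambda^jV)(\epsilon N)>\dim(\Lambda^{j-1}V)(2N)$ for $j_0\le j\le c_\epsilon n$;

(b) $\dim(\Sym^2V)(\epsilon N)\ge c_\epsilon n^2$ if $V$ is self-dual.
\end{prop}

\begin{proof}
Constants may now depend on $\epsilon$. Integrals are over $G_c$, with the Haar probability measure.

1. Let $\chi_\nu$ and $d_\nu$ be the character and the dimension of the irreducible representation with highest weight $\nu$. Put $f_R=\sum_{|\nu|\le R}d_\nu\chi_\nu$. For a character $\gamma$ of $Z$, let $f_{R,\gamma}$ be the part of this sum on which $Z$ acts by $\gamma$. By Weyl's dimension formula, each of these functions $f$ satisfies, for large $R$,
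\[
cR^D\le f(1)=\|f\|_2^2=\|f\|_\infty\le CR^D,\qquad|f(e^X)-f(1)|\le R|X|f(1).
\]
If $f,f'$ are two of them, with the same $R$, then for any representation $M$,
\begin{equation}\label{eq:lower}
\Big|\int\chi_Mf\overline{f'}\Big|\le\|f\|_2\|f'\|_2\dim M(2R).
\end{equation}
Indeed, a component of highest weight $\nu$ contributes nothing if $|\nu|>2R$, and $|\chi_\nu|\le d_\nu$. In the other direction,
\begin{equation}\label{eq:upper}
\int\chi_M|f_{2R}|^2\ge f_R(1)\dim M(R),
\end{equation}
because $\int\chi_\nu\chi_{\nu'}\overline{f_{2R}}$ is always non-negative, and equals $d_\nu d_{\nu'}$ when $|\nu|,|\nu'|\le R$.

2. Apply \eqref{eq:upper} with $R=2N$. Splitting the integral according to whether $d(u,Z)\le1/N$, and using Lemma \ref{lem:gap}, we get for $1\le j\le cn$
\[
\binom nj^{-1}\dim(\Lambda^jV)(2N)\le CN^D\int_{\g_c}e^{-cjN^2|X|^2}dX+Ce^{-cj}\le Cj^{-D/2}.
\]

3. Take $R=\epsilon N/2$, $f=f_{R,1}$ and $f'=f_{R,\omega^j}$. The function $p_jf\overline{f'}$ is $Z$-invariant. The region $d(u,Z)\ge1/N$ contributes at most $e^{-cj}\|f\|_2\|f'\|_2$ to the absolute value of its integral. The rest is $|Z|$ times the integral over the ball of radius $1/N$ about the identity.

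In this ball substitute $u=e^{X/\tau}$, and note that $\tau$ is comparable to $N\sqrt j$. Lemma \ref{lem:gap} gives $|p_j(u)|\le e^{-c|X|^2}$. The ratios $f(u)/f(1)$ and $f'(u)/f'(1)$ are bounded by $1$ and tend to $1$ as $j\to\infty$. By \eqref{eq:clt} and dominated convergence, the integral over the ball, divided by $f(1)f'(1)\tau^{-D}$, tends to a positive constant along any sequence of pairs $(V,j)$ with $j\to\infty$ and $j\le cn$. So \eqref{eq:lower} gives $j_0\ge2$, independent of $V$, such that
\[
\binom nj^{-1}\dim(\Lambda^jV)(\epsilon N)\ge cj^{-D/2}\qquad(j_0\le j\le cn).
\]
Since $\binom nj/\binom n{j-1}=(n-j+1)/j$ is large when $j/n$ is small, comparison with step 2 proves (a).

4. If $V$ is self-dual, its character $\chi$ is real, and the character of $\Sym^2V$ is $\frac12(\chi(u)^2+\chi(u^2))\ge\frac12(\chi(u)^2-n)$. Let $f=f_{\epsilon N/2}$. On the ball of radius $1/(2N)$ we have $\chi\ge n/2$ and $|f|\ge f(1)/2$. Hence $\int\chi^2|f|^2\ge cn^2f(1)$, and (b) follows from \eqref{eq:lower} with $f'=f$.
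\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\epsilon=1/(2D)$, $j=k-1$ and $F=(\Lambda^jV\otimes\Lambda^jV)(2\epsilon N)$. Let $j_0$ be given by Proposition \ref{prop:count}, and set $k_0=j_0+1$. We verify the assumptions of Proposition \ref{prop:criterion}, discarding finitely many $V$. The inequality $k+D<n$ is clear, and the third assumption is Lemma \ref{lem:free}.

For $Y\in\mathfrak a$ we have $\|e^Y\|_F^{1/2}\le e^{\epsilon N|Y|}$. Together with Lemma \ref{lem:weights} this gives
\[
\theta(e^Y)\le\exp\Big(-\Big(\frac N{2D}-C\Big)|Y|\Big).
\]
Thus $\theta$ is integrable once $N$ exceeds a bound that depends only on $\g$.

It remains to find a symbol. For $j=0$ take $t=1$.

Let $j_0\le j\le cn$. Contraction is an equivariant map $V^*\otimes\Lambda^jV\to\Lambda^{j-1}V$, so $\iota_y$ maps $(\Lambda^jV)(\epsilon N)$ into $(\Lambda^{j-1}V)(2N)$. By Proposition \ref{prop:count}(a), this map has a non-zero kernel for every $y$. Its rank is constant on a dense open set. Hence on some open set $O$ disjoint from $\Sigma$ the kernel has a smooth nowhere vanishing section $\alpha(y)$. Then $t=\alpha\alpha^T$ is a symbol, and it has the required property because $0\ne\alpha(y)\in\Lambda^j(y^\perp)$.

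Finally let $V$ be self-dual and $1\le j<j_0$. By Proposition \ref{prop:count}(b), for every $y$ the symmetric matrices $A\in(\Sym^2V)(\epsilon N/j_0)$ with $Ay=0$ form a space of dimension at least $cn^2-n$. The matrices of rank less than $j_0$ form a variety of dimension at most $j_0n$, so for large $n$ this space contains a matrix of rank at least $j_0$. As before, we can choose such a matrix $A(y)$ smoothly on an open set disjoint from $\Sigma$. Put $t=\Lambda^jA$. It lies in $F$, being the image of $A^{\otimes j}$ under an equivariant map, and $\iota_yt(y)=0$. If $v$ is the product of $j$ orthonormal eigenvectors of $A(y)$ with non-zero eigenvalues, then $v\in\Lambda^j(y^\perp)$ and $\langle t(y)v,v\rangle\ne0$. \qed

\begin{rem}
When $t=\alpha\alpha^T$ and $a\ge0$, the invariant valuations $\phi_a^*$ of degree $n-k$ are non-negative on all convex bodies.
\end{rem}

\section{The non-existence of invariant valuations}\label{sec:vanish}

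\subsection{Polarization and support}

Let $U$ be a finite-dimensional real vector space and $\phi\in\Val_k(U)$, $k\ge1$. The polarization $\phi(K_1,\dots,K_k)$ is continuous, symmetric and Minkowski linear in each argument. As in Goodey and Weil \cite{GW}, it extends to a multilinear form $\phi(h_1,\dots,h_k)$ on differences of support functions. These are $1$-homogeneous functions on $U^*$, and they include all those that are smooth away from the origin, which we simply call smooth.

We say that a family of functions $h^\delta$ is \emph{tame} if $h^\delta=h_{K_\delta}-h_{L_\delta}$ with $K_\delta,L_\delta$ in a fixed ball. By the Blaschke selection theorem, the polarization is uniformly continuous on the bodies in a ball. Therefore
\begin{equation}\label{eq:tame}
\phi(h_1^\delta,\dots,h_k^\delta)\to0\quad\text{if all $k$ families are tame and $h_1^\delta\to0$ locally uniformly.}
\end{equation}

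\begin{lem}\label{lem:local}
Let $f_1,\dots,f_l$ be smooth, and let $h_{i,2},\dots,h_{i,k}$ be differences of support functions that are smooth near $\supp f_i\subset U^*\setminus\{0\}$. If $\sum_if_i\,D^2h_{i,2}\wedge\dots\wedge D^2h_{i,k}=0$, then $\sum_i\phi(f_i,h_{i,2},\dots,h_{i,k})=0$.
\end{lem}

\begin{proof}
Suppose first that $\phi$ is a mixed volume with smooth reference bodies. Then $\phi(f,h_2,\dots,h_k)$ is the integral of $f$ against a mixed area measure. Near $\supp f$, the density of this measure is a mixed discriminant, which depends linearly on $D^2h_2\wedge\dots\wedge D^2h_k$. So the assertion holds for such $\phi$. By Alesker's solution of McMullen's conjecture \cite{alesker01}, these valuations span a dense subspace of $\Val_k(U)$.
\end{proof}

Let $\supp\phi$ be the set of $\xi\in U^*\setminus\{0\}$ such that every conic neighborhood of $\xi$ supports smooth $h_1,\dots,h_k$ with $\phi(h_1,\dots,h_k)\ne0$; compare \cite{alesker00,knoerrS}. It is a closed cone in $U^*\setminus\{0\}$, stable under every linear map that preserves $\phi$. By Lemma \ref{lem:local} and a partition of unity, $\phi(h_1,\dots,h_k)=0$ whenever the $h_i$ are smooth and $h_1$ vanishes near $\supp\phi$. In particular, only the zero valuation has empty support.

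\begin{lem}\label{lem:descend}
If $\phi\in\Val_1(U)$ is supported in the annihilator of a subspace $U'$, then $\phi$ is the pull-back of an element of $\Val_1(U/U')$.
\end{lem}

\begin{proof}
If $h_K=h_L$ near $\supp\phi$, then $\phi(K)=\phi(L)$, as one sees by smoothing both bodies with rotations close to the identity. Now assume only that $h_K=h_L$ on the annihilator of $U'$. For $\epsilon>0$, the support functions of $L+\epsilon B$ and $\operatorname{conv}(K\cup(L+\epsilon B))$ agree near $\supp\phi$. Letting $\epsilon\to0$ gives $\phi(L)=\phi(\operatorname{conv}(K\cup L))$, and by symmetry this equals $\phi(K)$. So $\phi(K)$ depends only on the image of $K$ in $U/U'$. Restricting $\phi$ to a complement of $U'$ gives the required valuation.
\end{proof}

\subsection{Packing translates of a test function}

In the next proposition, operators act on $U^*$ by the dual representation.

\begin{prop}\label{prop:pack}
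Let $Y\in\mathfrak{gl}(U)$ be diagonalizable over $\R$, with largest eigenvalue $\lambda$ and smallest eigenvalue $-\mu$. Let $\n\subset\mathfrak{gl}(U)$ be a non-zero Lie algebra with a basis $X_1,\dots,X_m$ such that $[Y,X_i]=-b_iX_i$ and $b_i>0$. Put $b=\max b_i$ and $T=\sum b_i$. Let $\xi_0\in U^*$ satisfy $Y\xi_0=\mu\xi_0$, and suppose that the vectors $X_i\xi_0$ are linearly independent. Assume that
\[
k\max\{\lambda,2b-\mu\}\le T,\qquad\text{or that}\qquad k=1\text{ and }\lambda\le T.
\]
Then $\xi_0\notin\supp\phi$ for every $\phi\in\Val_k(U)$ invariant under $\exp(\R Y)$ and $\exp\n$.
\end{prop}

\begin{proof}
1. Choose $\ell\in U$ with $Y\ell=-\mu\ell$ and $\langle\ell,\xi_0\rangle=1$. It is annihilated by $\n$, so the affine hyperplane $\mathbb A=\{\xi:\langle\ell,\xi\rangle=1\}$ is stable under $\exp\n$. It is also stable under the dilations $\Delta_\delta=e^{-\mu t}e^{tY}$, where $\delta=e^{-t}$. We identify a compactly supported function on $\mathbb A$ with its $1$-homogeneous extension to $U^*$, taken to be zero where $\ell\le0$. The invariance of $\phi$ then gives
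\begin{equation}\label{eq:scale}
\phi(h_1\circ\Delta_\delta^{-1},\dots,h_k\circ\Delta_\delta^{-1})=\delta^{-k\mu}\phi(h_1,\dots,h_k).
\end{equation}

Choose a $Y$-stable complement of $\n\xi_0$ in the annihilator of $\ell$. On it take linear coordinates $(z,s)$ in which $\Delta_\delta$ fixes $z$ and multiplies $s_j$ by $\delta^{d_j}$, where $0<d_j\le\lambda+\mu$. Consider the map
\[
(x,z,s)\mapsto\exp\Big(\sum_ix_iX_i\Big)\big(\xi_0+(z,s)\big)\in\mathbb A .
\]
It is a diffeomorphism near the origin, and it intertwines $(x_i,z,s_j)\mapsto(\delta^{b_i}x_i,z,\delta^{d_j}s_j)$ with $\Delta_\delta$. It therefore defines coordinates on an open set $\Omega\ni\xi_0$, in which $z$ is small and $x,s$ are arbitrary. We identify $x$ with an element of the group $\exp\n$. This group acts by left translation in $x$, and $\Delta_\delta$ acts on $x$ by an automorphism that multiplies Haar measure by $\delta^T$.

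Suppose that $\xi_0\in\supp\phi$, and choose $h_1,\dots,h_k\in C_c^\infty(\Omega)$ with $\phi(h_1,\dots,h_k)\ne0$.

2. Assume the first inequality, and put $\kappa=\max\{\lambda+\mu,2b\}$. Let $Q\subset\exp\n$ be a compact neighborhood of the identity that contains the $x$-projections of the supports of the $h_i$. For $\delta\in(0,1)$ take a maximal family $g_1,\dots,g_L\in Q$ such that the sets $g_l\Delta_\delta(Q)$ are disjoint. The sets $g_l\Delta_\delta(QQ^{-1})$ cover $Q$, so $L\ge c\delta^{-T}$. Define
\[
h_i^\delta=\delta^\kappa\sum_{l=1}^Lh_i\circ\Delta_\delta^{-1}\circ g_l^{-1}.
\]
The summands have disjoint supports, so $h_i^\delta=O(\delta^\kappa)$. Each derivative in $s_j$ costs a factor $\delta^{-d_j}$, and each derivative in $x$ or $z$ costs at most $C\delta^{-b}\le C\delta^{-\kappa/2}$. By Lemma \ref{lem:convex} below, the families $h_i^\delta$ are tame. On the other hand, terms with different indices $l$ do not interact, by Lemma \ref{lem:local}. So \eqref{eq:scale} gives
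\[
|\phi(h_1^\delta,\dots,h_k^\delta)|=L\,\delta^{k(\kappa-\mu)}|\phi(h_1,\dots,h_k)|\ge c\,\delta^{k(\kappa-\mu)-T}\ge c .
\]
This contradicts \eqref{eq:tame}.

3. Assume now that $k=1$ and $\lambda\le T$, and put $\kappa=\lambda+\mu$. This is positive, since $X_1\xi_0\ne0$. We replace the sum by a smooth average. Take $\chi\in C_c^\infty(\exp\n)$ with integral $1$, and let $h^\delta=\delta^{\kappa-T}\int\chi(g)\,h_1\circ\Delta_\delta^{-1}\circ g^{-1}dg$. A change of variables gives
\[
h^\delta(x,z,s)=\delta^\kappa\int\chi\big(x\cdot(\Delta_\delta x')^{-1}\big)\,h_1\big(x',z,(\delta^{-d_j}s_j)_j\big)\,dx'.
\]
Derivatives in $x$ now cost only a constant, so $h^\delta$ is tame by Lemma \ref{lem:convex}, and it tends to $0$. But $\phi(h^\delta)=\delta^{\lambda-T}\phi(h_1)$, which again contradicts \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Let $\phi\in\Val_k(V)^G$ be non-zero. By irreducibility its support spans $V^*$, so some point of the support has a non-zero component $\xi_0$ of restricted weight $\mu$. Applying $e^{tY'}$ with $Y'$ in the interior of $\mathfrak a^+$, rescaling, and letting $t\to\infty$, we find that $\xi_0\in\supp\phi$.

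Let $\n$ be the sum of the root spaces $\g_{-\alpha}$ with $\langle\alpha,\mu\rangle>0$ and $\alpha(Y)>0$. It is a subalgebra, and it is non-zero because $T(Y)\ge\lambda(Y)>0$. A non-zero $X\in\g_{-\alpha}$ is the lowering element of an $\mathfrak{sl}_2$-triple for which $\xi_0$ has positive weight, so $X\xi_0\ne0$. Different roots give vectors of different weights, hence $X\mapsto X\xi_0$ is injective on $\n$. This contradicts Proposition \ref{prop:pack}.
\end{proof}

\subsection{Symmetric powers}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $V=\Sym^m\R^d$, and let $\phi\in\Val_k(V)$ be invariant. For a subspace $E\subset\R^d$ of dimension $2k$, put $V_E=\Sym^mE$.

1. We claim that $\phi(K_1,\dots,K_k)=0$ whenever $K_2,\dots,K_k\subset V_E$. Let $g_t\in SL(d,\R)$ act by $e^{-(d-2k)t}$ on $E$ and by $e^{2kt}$ on a complement. Applying $g_t$ to all the bodies gives
\[
|\phi(K_1,\dots,K_k)|\le C\exp\big(mt\,(2k-(k-1)(d-2k))\big).
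\]
As $k\ge2$ and $d-2k\ge5$, the right side tends to $0$ when $t\to\infty$.

2. For a vector space $W$, let $S_j(W)\subset W^{\otimes2j}$ be the span of the tensors $v\otimes v$ with $v\in\Lambda^jW$ decomposable. Equivalently, it is the span of the products $A_1\wedge\dots\wedge A_j$ with $A_i\in\Sym^2W$. By Pieri's rule, the Young diagram of every irreducible $GL(d,\R)$-component of $V^{\otimes2k}$ has at most $2k$ rows. So the highest weight vectors of $S_k(V)$ lie in $V_{E_0}^{\otimes2k}$ with $E_0=\R^{2k}$. Applying a projection $V\to V_{E_0}$, we see that they lie in $S_k(V_{E_0})$. Hence the spaces $S_k(V_E)$ span $S_k(V)$, even if $E$ is restricted to a dense subset of the Grassmannian.

Fix $\xi\in V^*\setminus\{0\}$, and use only those $E$ with $\xi|_{V_E}\ne0$. Contracting both factors of $v\otimes v$ with $\xi$, we find that the spaces $S_{k-1}(V_E\cap\ker\xi)$ span $S_{k-1}(\ker\xi)$.

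3. For such $E$, the support functions of ellipsoids spanning $V_E$ are smooth near $\xi$, and their Hessians at $\xi$ span $\Sym^2(V_E\cap\ker\xi)$. By step 2, finitely many products $D^2h_{K_2}\wedge\dots\wedge D^2h_{K_k}$, each formed from ellipsoids in a single $V_E$, give a frame of the bundle with fibers $S_{k-1}(\ker\xi')$ for $\xi'$ near $\xi$. If $h_1,\dots,h_k$ are smooth and supported in a small conic neighborhood of $\xi$, then $h_1D^2h_2\wedge\dots\wedge D^2h_k$ is a section of this bundle, and we expand it in the frame. Lemma \ref{lem:local} and step 1 give $\phi(h_1,\dots,h_k)=0$. Thus $\phi$ has empty support.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The threshold in degree one}

\begin{proof}[Proof of Theorem \ref{thm:one}(a)]
Normalize $Y$ so that the positive roots take the values $1$ and possibly $2$ on it. Let $\n$ be the sum of the negative root spaces, and put $T=2\rho(Y)$ and $U=V_{\le2\rho}$. The subspace $U$ is stable under $Y$ and $\n$, so $G\cdot U=H\cdot U$ is closed.

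1. Let $x\notin G\cdot U$, and let $T'$ be the smallest eigenvalue of $Y$ on $V$ that exceeds $T$. Every $g\in G$ has the form $ue^{-tY}u'$ with $u,u'\in H$ and $t\ge0$. The function $\beta(g)=e^{-T't}$ is integrable, and the axes with $s_i>\beta(g)$ lie in $uU$. Proposition \ref{prop:degree1}, with $O=V\setminus G\cdot U$, gives an even invariant valuation that does not vanish on $[0,x]$.

2. Conversely, we show that the restriction $\phi$ to $U$ of an element of $\Val_1(V)^G$ is zero. For $e\ge0$, let $U_e$ be the quotient of $U$ by the eigenspaces of $Y$ with eigenvalue less than $-e$. Its dual is the subquotient of $V^*$ formed by the eigenspaces with eigenvalue in $[-T,e]$.

Suppose that $\phi$ descends to $U_e$, where $e>0$ is an eigenvalue of $Y$ on $V^*$; this is trivially so for the largest eigenvalue. Let $\xi_0\in U_e^*$ be an eigenvector with eigenvalue $e$. By $\mathfrak{sl}_2$-theory, $X\xi_0\ne0$ in $V^*$ for every non-zero root vector $X\in\n$. The eigenvalue of $X\xi_0$ is at least $e-T$, so $X\xi_0\ne0$ in $U_e^*$ as well. Proposition \ref{prop:pack} shows that $\xi_0\notin\supp\phi$. The support is a closed cone stable under $\exp(\R Y)$, so it lies in the sum of the eigenspaces with eigenvalue less than $e$. By Lemma \ref{lem:descend}, $\phi$ descends to the next quotient.

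3. After finitely many steps $\phi$ descends to $U_0$, where $Y$ has no negative eigenvalues. Since $\phi(K)=\lim_{t\to\infty}\phi(e^{-tY}K)$, the support of $\phi$ lies in the kernel of $Y$ on $U_0^*$, which is also the kernel of $Y$ on $V^*$. The support is stable under $\exp\n$, so each of its points $\xi$ is annihilated by $\n$ in $U_0^*$. The eigenvalues that occur in $\n\xi$ are at least $-T$, so $\n\xi=0$ in $V^*$ too. By $\mathfrak{sl}_2$-theory, $\xi$ is then annihilated by the positive root spaces, and therefore by $\g$. As $V$ is irreducible and non-trivial, the support is empty.

The last assertion of (a) follows because an even valuation is determined by its Klain function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(b)]
Necessity follows from Theorem \ref{thm:vanish}. Conversely, if $\lambda>2\rho$ on $\mathfrak a^+\setminus\{0\}$, then the same holds for $\mu$, by the opposition involution. Hence the function $\beta(g)=s_n(g)$, which equals $e^{-\mu(Y)}$ on $He^YH$, is integrable.

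Let $V'$ be the sum of all restricted weight spaces of $V$ except the lowest one. For any $g$, the axes with $s_i>s_n$ span a subspace of the closed set $H\cdot V'$. A non-zero $H$-fixed vector $x$ does not lie in this set. Otherwise $x\in V'$, and the Iwasawa decomposition would give $Gx\subset V'$, contradicting irreducibility. Now apply Proposition \ref{prop:degree1} with $O=V\setminus H\cdot V'$.
\end{proof}

\subsection{Tensors on Minkowski space}

We prove Corollary \ref{cor:lorentz}. Let $Y$ be the standard generator of a boost. Then $\lambda(Y)=\mu(Y)=m$, $b(Y)=1$ and $T(Y)=2\rho(Y)=d-2$, so the first statement follows from Theorem \ref{thm:vanish}. The traceless part of the $m$-th power of a time-like vector is fixed by a maximal compact subgroup. For $m\ge2$ we have $n\ge d(d+1)/2-1>D+1$. The second statement therefore follows from the preceding proof and the last assertion of Proposition \ref{prop:degree1}. The third is Theorem \ref{thm:main}, since $V_m$ is self-dual. \qed

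\medskip

The smallest case of the second statement is the irreducible action of $SO^+(2,1)$ on $\R^5$. This group has no invariant continuous valuation of degree one on $\R^3$, and an infinite-dimensional space of them on $\R^5$.

\subsection{The indefinite orthogonal groups}

Let $SO^+(p,q)$ act on $\R^n$, where $p,q\ge1$ and $n=p+q\ge3$, and let $Y$ generate the boosts in a hyperbolic plane. The $(-1)$-eigenspace $\n$ of $\operatorname{ad}Y$ has dimension $n-2$, and acts injectively on a light-like covector $\xi_0$ with $Y\xi_0=\xi_0$. As in the proof of Theorem \ref{thm:vanish}, the support of a non-zero invariant valuation of positive degree contains $\xi_0$ or $-\xi_0$. In Proposition \ref{prop:pack} we have $\lambda=\mu=b=1$ and $T=n-2$. Hence
\[
\Val_k(\R^n)^{SO^+(p,q)}=0\qquad\text{for }1\le k\le n-2 .
\]
This recovers the vanishing theorems of \cite{AF} and \cite{BF}, for even and odd valuations at once. Since invariant valuations of degree $n-1$ do exist, the range of degrees in Proposition \ref{prop:pack} is sharp for these groups.

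\appendix

\section{A convexity lemma}

The following is an anisotropic version of Hartman's observation \cite{hartman} that differences of convex functions are preserved by smooth changes of coordinates. Let $\dim U\ge2$, let $\mathbb A\subset U^*$ be an affine hyperplane not containing the origin, and let $(x,s)$ be smooth coordinates on an open set $\Omega\subset\mathbb A$.

\begin{lem}\label{lem:convex}
Let $0<d_j\le\kappa$. For $\delta\in(0,1)$, let $f_\delta$ be smooth functions supported in a fixed compact set $A\subset\Omega$ and in the region where $|s_j|\le C\delta^{d_j}$ for all $j$. Suppose that every partial derivative of $f_\delta$ of order at most two is bounded by $C\delta^\kappa$, multiplied by $\delta^{-d_j}$ for each differentiation in $s_j$ and by $\delta^{-\kappa/2}$ for each differentiation in $x$. Then the $1$-homogeneous extensions of the $f_\delta$ form a tame family.
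\end{lem}

\begin{proof}
The first derivatives of $f_\delta$ are uniformly bounded. Up to a bounded error, its Hessian in the affine structure of $\mathbb A$ is therefore its Hessian in the coordinates $(x,s)$. Since $\kappa\ge d_j$, we have $\delta^{\kappa-d_i-d_j}\le\delta^{-d_i/2}\delta^{-d_j/2}$ and $\delta^{\kappa/2-d_j}\le\delta^{-d_j/2}$. Hence
\[
\pm D^2f_\delta\le C\Big(|d\xi|^2+\sum_j\delta^{-d_j}ds_j^2\Big).
\]
Fix a non-negative $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $A$, and put $u_\delta=\zeta\sum_j(\delta^{2d_j}+s_j^2)^{1/2}$. These functions are uniformly bounded, and
\[
D^2u_\delta=\zeta\sum_j\frac{\delta^{2d_j}}{(\delta^{2d_j}+s_j^2)^{3/2}}\,ds_j^2+O(1).
\]
The main term is non-negative everywhere, and it is at least $c\sum_j\delta^{-d_j}ds_j^2$ on $\supp f_\delta$. Pass to the $1$-homogeneous extensions. For suitable $C_1,C_2$ independent of $\delta$, both $C_1u_\delta+C_2|\xi|$ and $C_1u_\delta+C_2|\xi|+f_\delta$ have positive semi-definite Hessian on $U^*\setminus\{0\}$. They are thus support functions of uniformly bounded convex bodies, and their difference is $f_\delta$.
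\end{proof}

\end{document}
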